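\documentclass[a4paper,12pt]{amsart}

\usepackage{amsfonts, amssymb, amsthm, amsmath, geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\oP}{\overline{\Phi}}

\begin{document}

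\title{Ascent and descent for filtered Frobenius extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the Frobenius property of a filtered ring extension with that of its associated graded extension. Launois and Topley stated that the two are equivalent for free-filtered extensions. We show that each implication can fail, and we determine when they hold. For central extensions the property always ascends, with no assumption of freeness, homogeneity or finite dimensionality. It descends when the graded ring is a domain, finite projective over the graded subring, though not when it is merely prime or reduced. For other graded rings we give necessary and sufficient conditions. The underlying duality transfers even when projectivity is weakened to the vanishing of one $\Ext$ group, and we apply this to quantum toric degenerations and quantum Grassmannians.
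\end{abstract}

\maketitle

\section{Introduction}

All rings in this paper are non-zero and unital, modules are left modules, and $\kk$ denotes a field. A Frobenius algebra is a finite dimensional $\kk$-algebra which is isomorphic, as a module, to its linear dual. The relative notion goes back to Kasch \cite{Ka61}: a ring extension $S\subseteq R$ is \emph{Frobenius} if $R$ is a finite projective $S$-module and $R^*:=\Hom_S(R,S)$ is isomorphic to $R$ as an $R$-$S$-bimodule. We shall also need a weaker condition. The extension is \emph{self-dual} if $R^*\cong R$ as left $R$-modules, and a free generator of $R^*$ is then called a \emph{dualising form}. When $S$ is central and $R$ is finite projective, the two conditions agree.

Brown--Gordon--Stroppel showed that many Cherednik, Hecke and quantum algebras are Frobenius over large central subalgebras \cite{BGS08}. Such algebras often carry a filtration with a much simpler associated graded algebra, and it is natural to test the Frobenius property there. Bongale proved that a finite dimensional connected filtered algebra is Frobenius if its associated graded algebra is \cite{Bo67}; see also the sequel \cite{Bo68}. Walton and Yadav extended her theorem to connected algebras in abelian rigid monoidal categories \cite{WY21}.

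The closest work to ours is that of Launois and Topley \cite{LT17}, who allow the subalgebra to be filtered too. They consider $\kk$-algebras $\cS\subseteq\cR$ filtered by a finitely generated ordered abelian group, with finite dimensional filtered pieces and with $\cR$ free-filtered over $\cS$. Their main theorem asserts that $\cS\subseteq\cR$ is Frobenius exactly when $\gr\cS\subseteq\gr\cR$ is Frobenius with a homogeneous form. (We always refer to the arXiv version of June 2017.)

Neither implication holds in that generality. Descent fails for a commutative extension of rank three (Example~\ref{ex:reduced}). Ascent fails for a non-central deformation of $\kk[x,y^3]\subseteq\kk[x,y]$ (Example~\ref{ex:ascent}). There are two sources of trouble: \cite[Lemma~2.5]{LT17} takes the inverse of a filtered bijection to be filtered, and the forms of \cite[Lemma~3.1]{LT17} are only required to be linear on one side.

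We prove the following replacement. Our filtrations are non-negative and are indexed by an arbitrary totally ordered group, the set of degrees being well-ordered.

\begin{thmm}
Let $\cS\subseteq\cR$ be a filtered extension of rings, and write $S\subseteq R$ for the associated graded extension.
\begin{enumerate}
\item If $S\subseteq R$ is Frobenius then $\cR$ is finite projective over $\cS$ and $\cS\subseteq\cR$ is self-dual. If moreover $\cS$ is central then $\cS\subseteq\cR$ is Frobenius.
\item Let $R$ be a domain, finite projective over $S$, and let $S$ satisfy the left Ore condition. If $\cS\subseteq\cR$ is Frobenius (resp.\ self-dual) then so is $S\subseteq R$, with a homogeneous form.
\item Let $R$ be finite projective over $S$. Then $S\subseteq R$ is self-dual if and only if there are a dualising form $\Phi\in\cR^*$ and non-zero orthogonal idempotents $e_i\in\cR_0$, with sum $1$, such that
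\begin{equation}\label{eq:degree}
\deg(r\Phi)=\max_i\big(\deg(re_i)+\deg(e_i\Phi)\big)\quad\text{for all } r\in\cR.
\end{equation}
\item Suppose only that $R$ is finitely presented over $S$ and $\Ext^1_S(R,S)=0$. Then self-duality still passes from $S\subseteq R$ to $\cS\subseteq\cR$, and the assertions about self-duality in (2) and (3) remain true.
\end{enumerate}
\end{thmm}

Part (1) needs no base field, no bound on the filtered pieces, no freeness and no homogeneity of the form. The Ore condition in (2) is automatic when $S$ is commutative or noetherian. Thus \emph{a central extension for which $R$ is a domain, finite projective over $S$, is Frobenius if and only if $S\subseteq R$ is}.

For free-filtered extensions the criterion becomes numerical. Suppose that the group is abelian, $\cS$ is central, $\cS_0$ is artinian and the basis lies in degrees $d_1,\dots,d_n$. Then every Frobenius form satisfies
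$$n\deg\Phi+2(d_1+\dots+d_n)\geq 0,$$
with equality precisely when its symbol is a Frobenius form (Theorem~\ref{thm:numerical}).

We show by example that centrality cannot be dropped from (1), that ``domain'' cannot be weakened to ``prime'' or ``reduced'' in (2), and that projectivity of $R$ does not follow from the other hypotheses of (2). Nor can descent be rescued by choosing a better free-filtered structure. The Ore condition is necessary for the descent of self-duality. We do not settle whether it is necessary for the descent of the untwisted Frobenius property in non-central extensions.

Our method avoids Rees algebras. We identify $\gr(\cR^*)$ with $R^*$, describe the graded modules which become free of rank one on forgetting the grading, and observe that $R^*$ is torsion free when $R$ is a domain. Several ingredients have precedents. The first step is the bottom of the usual comparison of filtered and graded $\Ext$ groups \cite{Bj89}. For adic filtrations of commutative rings, the descent of the Gorenstein property to a Cohen--Macaulay graded domain goes back to Hochster \cite{Ho73}; see also \cite{HSV87}. The numerical criteria are modelled on Stanley's theorem for graded domains \cite[Theorem~4.4]{St78} and on the Cayley--Bacharach criteria of \cite{DGO85,Kr94}. The dimension count in Theorem~\ref{thm:numerical}(2) is the valid half of the argument in \cite{LT17}.

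Section~\ref{sec:prelim} treats filtered modules and their duals, and Section~\ref{sec:frob} collects the facts we need about forms. The main theorem and its complements are proved in Section~\ref{sec:proof}. Section~\ref{sec:apps} gives the counterexamples, followed by two applications of part (4). The second of these decides, at odd roots of unity, which quantum Grassmannians are Frobenius over their $\ell$-centres.

\section{Preliminaries on filtered modules and their duals}\label{sec:prelim}

\subsection{Filtrations by ordered groups}
Fix a group $G$ with a total order invariant under left and right translation. We write $G$ additively, although it need not be abelian. A \emph{filtration} of an abelian group $\cV$ is an increasing family of subgroups $(\cV_g)_{g\in G}$ with two properties:
\begin{itemize}
\item for each $v\neq0$ there is a least $g$ with $v\in\cV_g$, denoted $\deg v$;
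\item the set of these degrees is well-ordered.
\end{itemize}
We put $\deg 0=-\infty$, $\cV_{<g}=\bigcup_{h<g}\cV_h$ and $V=\gr\cV=\bigoplus_g V^g$, where $V^g=\cV_g/\cV_{<g}$. The \emph{symbol} of $v\neq0$ is its class $\overline v\in V^{\deg v}$. Subgroups carry the induced filtration. In general a roman letter denotes the associated graded object of the corresponding script letter.

A filtered ring is required to satisfy $\cR_g\cR_h\subseteq\cR_{g+h}$, $1\in\cR_0$ and $\cR_{<0}=0$, so that $\cR_0=R^0$. A filtered module satisfies $\cR_g\cM_h\subseteq\cM_{g+h}$, and $\cM\langle d\rangle$ denotes $\cM$ with $d$ added on the right to every degree. A filtered $\kk$-algebra is \emph{$\kk$-finite} if each $\cR_g$ is a finite dimensional subspace. In that case only finitely many degrees lie below a given one, so our conventions include those of \cite{LT17}.

\begin{lem}\label{lem:basic}
Let $f:\cV\to\cW$ be additive, with $f(\cV_g)\subseteq\cW_g$ for all $g$.
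\begin{enumerate}
\item[(i)] If $\gr f$ is injective then $f$ preserves degrees. If in addition $f$ is surjective then $\gr f$ is bijective.
\item[(ii)] If $\gr f$ is surjective then $f(\cV_g)=\cW_g$ for all $g$, and $\gr\Ker f=\Ker\gr f$.
\end{enumerate}
\end{lem}
\begin{proof}
In (i) the symbol of $f(v)$ is $(\gr f)(\overline v)$, which gives both claims.

For (ii), suppose that some $w$ has no preimage of degree at most $\deg w$, and choose it of least degree. There is $v\in\cV_{\deg w}$ such that $w-f(v)$ has smaller degree. By minimality $w-f(v)\in f(\cV_{<\deg w})$, a contradiction. Next let $\overline v\in\Ker\gr f$. Then $\deg f(v)<\deg v$, so $f(v)=f(v')$ with $\deg v'<\deg v$, and $v-v'\in\Ker f$ has symbol $\overline v$. The reverse inclusion is clear.
\end{proof}

\subsection{Presentations and projectivity}\label{ss:pres}
Let $\cS$ be a filtered ring. A module is \emph{free-filtered} if it is a finite direct sum of modules $\cS\langle d_i\rangle$. Let $\cM$ be a filtered $\cS$-module with $M$ finite over $S$, and choose $m_i\in\cM$, of degree $d_i$, whose symbols generate $M$. By Lemma~\ref{lem:basic} they give an exact sequence
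\begin{equation}\label{eq:pres}
0\to\cK\to\cF\xrightarrow{\ \pi\ }\cM\to0,\qquad \cF=\textstyle\bigoplus_i\cS\langle d_i\rangle,
\end{equation}
in which $\pi(\cF_g)=\cM_g$ and $0\to K\to F\to M\to0$ is exact. In particular, if the symbols form a basis then $\cM$ is free-filtered on the $m_i$.

\begin{lem}\label{lem:proj}
If $M$ is finite projective over $S$ then $\cM$ is finite projective over $\cS$.
\end{lem}
\begin{proof}
The degree zero component of a retraction $F\to K$ is again a retraction. Lift its values on the basis to obtain a filtered $\cS$-linear map $\rho:\cF\to\cK$. Then $\gr(\rho|_{\cK})$ is the identity, so $\rho|_{\cK}$ is bijective by Lemma~\ref{lem:basic}. Hence \eqref{eq:pres} splits.
\end{proof}

\subsection{The associated graded of the dual}
Keep this notation and put $\cM^*=\Hom_{\cS}(\cM,\cS)$. Let $\cM^*_g$ consist of those $f$ with $f(\cM_h)\subseteq\cS_{h+g}$ for all $h$. Since $\pi(\cF_h)=\cM_h$, we have
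$$\deg f=\max_i\big(-d_i+\deg f(m_i)\big).$$
These degrees lie in a finite union of well-ordered sets, so we have defined a filtration. The group $M^*=\Hom_S(M,S)$ is graded because $M$ is finite. The displayed formula shows that the natural map $\theta_{\cM}:\gr(\cM^*)\to M^*$ is injective. It is clearly bijective when $\cM$ is free-filtered.

\begin{prop}\label{prop:dual}
Let $M$ be finitely presented, with $\Ext^1_S(M,S)=0$.
\begin{enumerate}
\item[(i)] The map $\theta_{\cM}$ is bijective and $\Ext^1_{\cS}(\cM,\cS)=0$.
\item[(ii)] If $S$ is left noetherian and $\Ext^i_S(M,S)=0$ for all $i>0$, then $\Ext^i_{\cS}(\cM,\cS)=0$ for all $i>0$. If also $\cM$ has finite projective dimension then it is projective.
\end{enumerate}
\end{prop}
\begin{proof}
As $K$ is finite, $\cK^*$ is filtered and $\theta_{\cK}$ is injective. Let $\rho:\cF^*\to\cK^*$ be restriction. The composite $\theta_{\cK}\circ\gr\rho$ is the restriction map $F^*\to K^*$, which is surjective by hypothesis and has kernel $M^*$. So $\gr\rho$ is surjective with kernel $M^*$. By Lemma~\ref{lem:basic}(ii), $\rho$ is surjective and $\gr\Ker\rho=M^*$. Since $\pi(\cF_g)=\cM_g$, the filtered groups $\Ker\rho$ and $\cM^*$ coincide. This proves (i).

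The hypotheses on $S$ and $M$ in (ii) are inherited by $K$, so the vanishing follows by dimension shifting. Iterating \eqref{eq:pres} resolves $\cM$ by finite free modules. If its projective dimension were $n$ with $0<n<\infty$, the $n$th syzygy $\mathcal P$ would be finite projective with $\Ext^n_{\cS}(\cM,\mathcal P)\neq0$. This contradicts $\Ext^n_{\cS}(\cM,\cS)=0$.
\end{proof}

\subsection{Graded modules which are free of rank one}
The next lemma allows us to dispense with homogeneous forms.

\begin{lem}\label{lem:rankone}
Let $R=\gr\cR$, and let $P$ be a graded $R$-module which is isomorphic to $R$ as an ungraded module. Then there are non-zero orthogonal idempotents $e_1,\dots,e_t\in R^0$ with sum $1$, and homogeneous elements $p_i\in e_iP$, such that
$$\eta:\textstyle\bigoplus_i Re_i\to P,\qquad (x_i)\mapsto\sum_i x_ip_i$$
is bijective.
\end{lem}
\begin{proof}
Put $R^+=\bigoplus_{g>0}R^g$. If $N$ is a graded module with well-ordered support and $N=R^+N$, then $N=0$, as we see by looking in the least degree.

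The $R^0$-module $P/R^+P$ is isomorphic to $R^0$, and each of its homogeneous components is a submodule. Its decomposition into components therefore corresponds to a decomposition $R^0=\bigoplus R^0e_i$ by orthogonal idempotents. Lift the element corresponding to $e_i$ to a homogeneous $p_i=e_ip_i\in P$.

After shifting the summands, $\eta$ is graded, and it is bijective modulo $R^+$. Its source and target are finite modules, so their supports are well-ordered. Our first remark, applied to the cokernel, shows that $\eta$ is surjective. It splits because $P$ is free, so $N=\Ker\eta$ satisfies $N=R^+N$. Hence $N=0$.
\end{proof}

\section{Dualising forms, torsion and Nakayama maps}\label{sec:frob}

\subsection{Dualising forms and Frobenius forms}
For any extension $S\subseteq R$ the bimodule structure of $R^*$ is given by
$$(r\,f\,s)(x)=f(xr)s.$$
A form $\Phi\in R^*$ is \emph{non-degenerate} if $r\mapsto r\Phi$ is injective, and it is dualising if this map is bijective. If $\Phi$ is dualising then the dualising forms are exactly the $u\Phi$ with $u\in R^\times$.

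Suppose that $R$ is finite projective over $S$. A \emph{Frobenius form} is a dualising form with $s\Phi=\Phi s$ for all $s\in S$, and the extension is Frobenius exactly when one exists. The extra condition is automatic if $S$ is central. In that case $R/\mathfrak mR$ is a Frobenius algebra, hence self-injective, for every maximal ideal $\mathfrak m$ of $S$. If instead some dualising form satisfies $\Phi(xs)=\Phi(x)\sigma(s)$ for an automorphism $\sigma$ of $S$, the extension is Frobenius \emph{of the second kind} \cite{NT60}.

\subsection{Torsion in the dual}
\begin{lem}\label{lem:torsion}
Let $R$ be a domain which is finite over a left Ore subring $S$. Then every non-zero $f\in R^*$ is non-degenerate.
\end{lem}
\begin{proof}
Let $Q$ be the left quotient division ring of $S$, and let $0\neq r\in R$. Right multiplication by $r$ is an injective $S$-linear map $R\to R$. By flatness it induces an injective, hence bijective, endomorphism of the finite dimensional space $Q\otimes_SR$. If $rf=0$ then $f$ vanishes on $Rr$. So $Q\otimes f=0$, and therefore $f=0$.
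\end{proof}

\subsection{The Nakayama map}\label{ss:nak}
Let $S$ be central and $\Phi$ dualising. For $x\in R$ the map $y\mapsto\Phi(xy)$ lies in $R^*$, so it equals $\nu(x)\Phi$ for a unique $\nu(x)\in R$. Thus
$$\Phi(xy)=\Phi(y\,\nu(x)).$$
We call the $S$-linear map $\nu$ the \emph{Nakayama map} of $\Phi$. For Frobenius extensions it is inverse to the Nakayama automorphism as normalised in \cite{LT17}. The Nakayama map of $u\Phi$ is $x\mapsto u\nu(x)u^{-1}$.

\section{Proof of ascent and descent}\label{sec:proof}

In this section $\cS\subseteq\cR$ is a filtered extension satisfying
\begin{equation}\tag{H}
R\text{ is a finitely presented }S\text{-module and }\Ext^1_S(R,S)=0.
\end{equation}
This holds whenever $R$ is finite projective over $S$. The dual $\cR^*$ is a filtered $\cR$-$\cS$-bimodule, and Proposition~\ref{prop:dual} identifies $\gr(\cR^*)$ with $R^*$ as $R$-$S$-bimodules.

\begin{lem}\label{lem:symbol}
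For $\Phi\in\cR^*$ of degree $d\in G$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\oP$ is dualising;
\item[(b)] $\Phi$ is dualising and $\oP$ is non-degenerate;
\item[(c)] $r\mapsto r\Phi$ is a bijection $\cR_g\to\cR^*_{g+d}$ for every $g$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\cR\langle d\rangle\to\cR^*$, $r\mapsto r\Phi$, has associated graded map $r\mapsto r\oP$. Lemma~\ref{lem:basic} gives (b)$\Rightarrow$(a)$\Rightarrow$(c). Condition (c) says that the map is an isomorphism of filtered modules, which implies (b).
\end{proof}

\subsection{Ascent and the general criterion}
\begin{thm}\label{thm:criterion}
The extension $S\subseteq R$ is self-dual if and only if there are a dualising form $\Phi\in\cR^*$ and non-zero orthogonal idempotents $e_i\in\cR_0$, with sum $1$, satisfying \eqref{eq:degree}.
\end{thm}
\begin{proof}
For orthogonal idempotents $e_i\in\cR_0=R^0$ with sum $1$ we have $\cR_g=\bigoplus\cR_ge_i$, and so $\gr(\cR e_i)=Re_i$.

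Suppose that $R^*\cong R$. Apply Lemma~\ref{lem:rankone} to $P=R^*$, and choose $\Phi_i=e_i\Phi_i\in\cR^*$ with symbol $p_i$. Put $\Phi=\sum\Phi_i$, so that $e_i\Phi=\Phi_i$, and put $g_i=\deg\Phi_i$. Consider
\begin{equation}\label{eq:map}
\textstyle\bigoplus_i\cR e_i\langle g_i\rangle\to\cR^*,\qquad(x_i)\mapsto\sum_i x_i\Phi_i=\big(\sum_i x_i\big)\Phi.
\end{equation}
Its associated graded map is the bijection $\eta$. By Lemma~\ref{lem:basic} it is a bijection preserving degrees, which says exactly that $\Phi$ is dualising and satisfies \eqref{eq:degree}.

Conversely, given $\Phi$ and the $e_i$, put $\Phi_i=e_i\Phi$ and $g_i=\deg\Phi_i$. Then \eqref{eq:map} is an isomorphism of filtered modules, whence $R^*\cong\bigoplus Re_i=R$.
\end{proof}

\begin{rem}\label{rem:idem}
If $R^0$ has no idempotents other than $0$ and $1$, Lemma~\ref{lem:rankone} shows that a self-dual extension $S\subseteq R$ has a homogeneous dualising form. Some such hypothesis is needed in \cite[Corollary~4.5]{LT17}. Indeed, let $S=\kk[t]$ and $R=S\times S[x]/(x^2)$, with $t$ and $x$ of degree one. This extension is Frobenius, but the lowest components of $R$ and $R^*$ have dimensions two and one, so it has no homogeneous dualising form.
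\end{rem}

\subsection{The obstruction for non-central subrings}
The gap between self-duality and the Frobenius property is measured by a homomorphism.

\begin{prop}\label{prop:beta}
Suppose that $S\subseteq R$ has a homogeneous Frobenius form $\varphi$. Then $\varphi$ is the symbol of a unique $\Phi\in\cR^*$, and $\Phi$ is dualising. The rule $\Phi s=\beta(s)\Phi$ defines a ring homomorphism $\beta:\cS\to\cR$ which preserves symbols. Furthermore:
\begin{enumerate}
\item[(i)] $\cS\subseteq\cR$ is Frobenius if and only if there is $u\in\cR^\times$ with $\beta(s)=u^{-1}su$ for all $s\in\cS$;
\item[(ii)] if $\cS$ is generated by elements $s$ with $\cR_{<\deg s}\subseteq\cS$, then $\cS\subseteq\cR$ is Frobenius of the second kind.
\end{enumerate}
\end{prop}
\begin{proof}
The module $R^*=R\varphi$ vanishes in degrees below $\deg\varphi$, so the lift is unique. It is dualising by Lemma~\ref{lem:symbol}. Hence $\beta$ is well defined, and it is a homomorphism because $\cR^*$ is a bimodule. For $s\neq0$ we have $\varphi\overline s=\overline s\varphi\neq0$, so this element is the symbol of $\Phi s$. The symbol of $\beta(s)\Phi$ is $\overline{\beta(s)}\varphi$, and therefore $\overline{\beta(s)}=\overline s$.

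By Lemma~\ref{lem:proj}, $\cR$ is finite projective over $\cS$. The form $u\Phi$ commutes with $s$ exactly when $su=u\beta(s)$, which gives (i). In (ii) we have $\beta(s)-s\in\cS$ for each generator, so $\beta(\cS)\subseteq\cS$. As $\gr\beta$ is the identity, $\beta$ is an automorphism of $\cS$, and $\Phi(xs)=\Phi(x)\beta^{-1}(s)$.
\end{proof}

Twists as in (ii) are familiar for Lie superalgebras \cite{BF93}. We shall see that in general $\beta$ need not preserve $\cS$.

\subsection{Descent for domains and prime rings}
\begin{thm}\label{thm:domain}
Let $R$ be a domain and let $S$ be left Ore. The symbol of every dualising form $\Phi\in\cR^*$ is dualising. If $\Phi$ commutes with $\cS$ then $\oP$ commutes with $S$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:torsion} the non-zero form $\oP$ is non-degenerate, so it is dualising by Lemma~\ref{lem:symbol}. For $0\neq s\in\cS$, both $\overline s\,\oP$ and $\oP\,\overline s$ are non-zero, the second because $S$ is a domain. They are therefore the symbols of $s\Phi$ and $\Phi s$, and they agree if $s\Phi=\Phi s$.
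\end{proof}

\begin{proof}[Proof of the Main Theorem]
Theorems~\ref{thm:criterion} and \ref{thm:domain} were proved under (H), and they give parts (2), (3) and (4). Part (1) follows from Theorem~\ref{thm:criterion} and Lemma~\ref{lem:proj}, since a dualising form of a finite projective central extension is a Frobenius form.
\end{proof}

For prime rings the only obstruction is the Nakayama map.

\begin{thm}\label{thm:prime}
Let $G$ be abelian and $\cS$ central, and let $\Phi\in\cR^*$ be dualising with Nakayama map $\nu$. If $\oP$ is dualising then $\nu(\cR_g)\subseteq\cR_g$ for all $g$. The converse holds when $R$ is prime; in particular, symmetric dualising forms then descend.
\end{thm}
\begin{proof}
For $x\in\cR_g$ the form $\nu(x)\Phi:y\mapsto\Phi(xy)$ has degree at most $g+\deg\Phi$. So the first claim follows from Lemma~\ref{lem:symbol}(c).

Conversely, let $R$ be prime and let $\nu$ preserve the filtration. Then $\oP(xy)=\oP(y\,(\gr\nu)(x))$ on $R$. It follows that the right ideal $L=\{r\mid\oP(rR)=0\}$ is two-sided, since $\oP(xry)=\oP(ry\,(\gr\nu)(x))=0$ for $r\in L$.

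As $R$ is prime, $S$ is a commutative domain over which $R$ is torsion free. Let $Q$ be its field of fractions. The algebra $Q\otimes_SR$ is prime and finite dimensional, hence simple. Its ideal $Q\otimes L$ is killed by $Q\otimes\oP\neq0$, so $L=0$. Thus the bilinear form $\oP(xy)$ on $Q\otimes_SR$ is non-degenerate on one side, and hence on both. Now apply Lemma~\ref{lem:symbol}.
\end{proof}

\subsection{Numerical criteria}
Now let $G$ be abelian, and let $\cR$ be free-filtered over $\cS$ on a basis $b_1,\dots,b_n$ of degrees $d_1\leq\dots\leq d_n$. The dual basis of $\cR^*$ lies in degrees $-d_i$.

\begin{thm}\label{thm:numerical}
Let $\Phi\in\cR^*$ be non-degenerate, of degree $d$.
\begin{enumerate}
\item If $\cS$ is central and $\cS_0$ is artinian then $nd+2\sum d_i\geq0$. Equality holds if and only if $\oP$ is a Frobenius form.
\item If $\cS\subseteq\cR$ are $\kk$-finite algebras then $\oP$ is dualising if and only if $d_i+d_{n+1-i}=-d$ for all $i$.
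\end{enumerate}
\end{thm}
\begin{proof}
(1) Put $\delta=nd+2\sum d_i$, and let $B=(\Phi(b_ib_j))$ be the matrix of $r\mapsto r\Phi$. This map is injective, so $\det B$ is a non-zero-divisor of $\cS$ by McCoy's theorem. Since $\deg B_{ij}\leq d_i+d_j+d$, we have $\det B\in\cS_\delta$, and hence $\delta\geq0$.

The class of $\det B$ in $S^\delta$ is the determinant $\Delta$ of $(\oP(\overline b_i\overline b_j))$, and $\oP$ is a Frobenius form exactly when $\Delta$ is a unit. A homogeneous unit of $S$ has degree zero, so this forces $\delta=0$. Conversely, if $\delta=0$ then $\Delta=\det B$ is a non-zero-divisor in the artinian ring $\cS_0$, and so it is a unit.

(2) Put $h(g)=\dim\cS_g$. The injective map $\cR_g\to\cR^*_{g+d}$ is bijective exactly when
$$\textstyle\sum_i h(g-d_i)=\sum_i h(g+d+d_i).$$
This holds for all $g$ if the multisets $\{d_i\}$ and $\{-d-d_i\}$ coincide. If they differ, cancel their common members and let $g$ be the least remaining member of either. Since $h$ vanishes precisely on the negative elements, the equation fails at $g$. Now use Lemma~\ref{lem:symbol}.
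\end{proof}

When $\cR$ itself is a domain, the degrees alone decide the question.

\begin{cor}\label{cor:mean}
Let $\cR$ be a domain, $\cS$ central and $\cS_0$ a field. Then $2\sum d_i\geq nd_n$, and $S\subseteq R$ is Frobenius if and only if equality holds.
\end{cor}
\begin{proof}
The coefficient of $b_n$ is a form of degree $-d_n$, and it is non-degenerate by Lemma~\ref{lem:torsion} applied to $\cS\subseteq\cR$. Theorem~\ref{thm:numerical}(1) gives the inequality and the ``if'' part. Conversely, if $S\subseteq R$ is Frobenius then it has a homogeneous Frobenius form, by Remark~\ref{rem:idem}. Its degree must be the least one occurring in $R^*$, namely $-d_n$. Apply Theorem~\ref{thm:numerical}(1) to its lift.
\end{proof}

\section{Applications: counterexamples and examples}\label{sec:apps}

Examples~\ref{ex:reduced}, \ref{ex:prime} and \ref{ex:ascent} satisfy all the standing hypotheses of \cite{LT17}.

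\subsection{Failure of descent}
We test the hypotheses of Theorem~\ref{thm:domain} in turn, with $G=\Z$.

\begin{ex}[Reduced rings]\label{ex:reduced}
Let $\cR=\kk[y,y^{-1},(y-1)^{-1}]$, and let $\cR_g$ consist of the functions with poles of order at most $g$ at each of $0,1,\infty$. Write $a,b,c$ for the symbols of $y,y^{-1},(y-1)^{-1}$. By partial fractions, $R=\kk[a,b,c]/(ab,bc,ca)$, which is reduced.

Put $t=y+y^{-1}+(y-1)^{-1}$ and $\cS=\kk[t]$. Then $S=\kk[a+b+c]$, and $R$ is free over $S$ on $1,a,b$. The $\cR$-module $\cR^*$ is finite and torsion free by Lemma~\ref{lem:torsion}. It has rank one, since it has the same $\cS$-rank as $\cR$. As $\cR$ is a principal ideal domain, $\cS\subseteq\cR$ is Frobenius. However $R/\overline tR\cong\kk[a,b]/(a,b)^2$ is not self-injective, so $S\subseteq R$ is not Frobenius.
\end{ex}

\begin{ex}[Prime rings]\label{ex:prime}
Let $C$ be a smooth projective curve of genus two over $\kk=\overline{\mathbb F}_p$, and let $P\in C$ be a non-Weierstrass point. Filter the Dedekind domain $A=\cO(C\setminus\{P\})$ by order of pole, so that $\gr A=\kk[\tau^3,\tau^4,\tau^5]$. Choose $f\in A$ of degree three and put $\cS=\kk[f]$.

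The dual $A^*$ is an invertible $A$-module. Its class has some finite order $n$, because the $\kk$-points of the Jacobian form a torsion group. By Steinitz's theorem $(A^*)^{\oplus n}\cong A^{\oplus n}$. For $\cR=\Mat_n(A)$ this gives $\cR^*\cong\Mat_n(A^*)\cong\cR$, so $\cS\subseteq\cR$ is Frobenius. The ring $R=\Mat_n(\gr A)$ is prime and free over $S=\kk[\tau^3]$. But $R/\tau^3R\cong\Mat_n(\kk[a,b]/(a,b)^2)$ is not self-injective.
\end{ex}

\begin{ex}[Domains without the Ore condition]\label{ex:ore}
Let $\cR$ be the free algebra on $y$ and $z_i$, $i\in\Z$. Give degree one to $y$ and to $z_i$ for $i\leq0$, and degree two to $z_i$ for $i>0$. Then $R$ is the same free algebra. Let $\cS$ be generated by $y^2$, the $z_i$ and the elements $s_i=yz_i-z_{i-1}y$.

Well-order the letters with $y$ largest, and order words by degree and then lexicographically. The leading words of our generators are $y^2$, $z_i$ and $yz_i$. Every word is uniquely a product of these followed by $1$ or $y$. Hence $\cS$ is free on the given generators, and $1,y$ is a free-filtered basis of $\cR$.

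Let $\sigma$ be the automorphism of $\cS$ with $y^2\mapsto y^2$, $z_i\mapsto z_{i-1}$ and $s_i\mapsto-s_{i-1}$. The identities
$$yz_i=z_{i-1}y+s_i,\qquad ys_i=-s_{i-1}y+y^2z_i-z_{i-2}y^2$$
show that $ys\in\sigma(s)y+\cS$ for all $s\in\cS$. In particular $\cR=\cS\oplus y\cS$. Let $\Phi$ be the coefficient of $y$ in the left basis. Then $\Phi(xs)=\Phi(x)\sigma(s)$, and $(s+ys')\Phi$ takes the values $\sigma(s')$ and $\sigma(s)$ on $1$ and $y$. So $\cS\subseteq\cR$ is self-dual, and even Frobenius of the second kind.

On the other hand $\overline s_1=yz_1$, so $Rz_1\subseteq S$ and $z_1\oP=0$. Thus $R^*$ has torsion, and it cannot be isomorphic to the domain $R$.
\end{ex}

\subsection{Changing the filtration}
One might hope that every free central Frobenius extension admits some filtration for which descent holds. This is also false.

\begin{prop}\label{prop:nofiltration}
There is a Frobenius extension of rank four of the central subalgebra $\cS=\kk[t]$ such that $S\subseteq R$ is not Frobenius for any $\kk$-finite filtration, by any ordered abelian group, which makes $\cR$ free-filtered.
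\end{prop}
\begin{proof}
Let $\cR$ have $\cS$-basis $1,x,y,z$, with
$$x^2=y^2=z,\qquad xy=tz,\qquad yx=0,\qquad zJ=Jz=0,$$
where $J=\cS x+\cS y+\cS z$. The coefficient of $z$ has a Gram matrix of determinant $-1$, so it is a Frobenius form. Its Nakayama map fixes $1$ and $z$ and is given by
$$\nu(x)=(1-t^2)x+ty,\qquad\nu(y)=-tx+y.$$
Its trace is $4-t^2$. Inner automorphisms act trivially on $\cR/J$, $J/J^2$ and $J^2$. By Section~\ref{ss:nak}, the Nakayama map of every Frobenius form therefore has trace $4-t^2$.

Suppose that $S\subseteq R$ is Frobenius for a filtration as in the statement. Since $\cR$ has only trivial idempotents, Remark~\ref{rem:idem} and Lemma~\ref{lem:symbol} provide a Frobenius form with dualising symbol. Its Nakayama map preserves the filtration by Theorem~\ref{thm:prime}, so its diagonal entries in a free-filtered basis lie in $\cS_0$. Hence $\kk[t^2]\subseteq\cS_0$, which contradicts $\kk$-finiteness.
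\end{proof}

\subsection{Failure of ascent}
\begin{ex}\label{ex:ascent}
Suppose that $\operatorname{char}\kk\neq2$. Let $\delta$ be the derivation of $\kk[y]$ with $\delta(y)=(y^2-1)(y^2-4)$, and put $f=y^3-3y$. Then $\delta(f)=3(f^2-4)$, so we have an inclusion of Ore extensions
$$\cS=\kk[f][x;\delta]\subseteq\cR=\kk[y][x;\delta].$$
With $\deg y=1$ and $\deg x=4$, the associated graded extension is $\kk[x,y^3]\subseteq\kk[x,y]$. It is free on $1,y,y^2$, and the coefficient of $y^2$ is a homogeneous Frobenius form.

The lift $\Phi$ of this form is the coefficient of $y^2$ in $\cR=\cS\oplus\cS y\oplus\cS y^2$, and it is dualising. The units of $\cR$ are scalars, so every dualising form is a scalar multiple of $\Phi$. Using $y^4=fy+3y^2$ we find
$$\Phi(y)=0,\qquad\Phi(yx)=\Phi(xy-y^4+5y^2-4)=2.$$
So $\Ker\Phi$ is not a right $\cS$-module. It follows that $\cS\subseteq\cR$ is not Frobenius, not even of the second kind.
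\end{ex}

\subsection{Quantum toric degenerations}
Let $\Lambda$ be a lattice, and let $\Gamma$ be the monoid of lattice points of a full-dimensional rational polyhedral cone. Thus $\Gamma=\{\lambda\mid u_j(\lambda)\geq0\text{ for all }j\}$, where the $u_j:\Lambda\to\Z$ are the primitive forms defining the facets. We use two standard facts \cite[Section~6.3]{BH93}. The algebra $\kk[\Gamma]$ is Cohen--Macaulay, and it is Gorenstein exactly when there is $w\in\Lambda$ with $u_j(w)=1$ for all $j$. In the latter case we call $\Gamma$ Gorenstein.

A \emph{quantum toric algebra} on $\Gamma$ is an algebra with basis $\{x^\lambda\mid\lambda\in\Gamma\}$ such that $x^\lambda x^\mu\in\kk^\times x^{\lambda+\mu}$.

\begin{thm}\label{thm:toric}
Let $\cS\subseteq\cR$ be a central filtered extension and let $\ell\geq1$. Suppose that $R$ is a quantum toric algebra on a Gorenstein monoid $\Gamma$, and that $S$ is spanned by the $x^\lambda$ with $\lambda\in\ell\Gamma$. Then $\cS\subseteq\cR$ is self-dual and $\Ext^i_{\cS}(\cR,\cS)=0$ for all $i>0$. If $\cS$ has finite global dimension then the extension is Frobenius.
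\end{thm}
\begin{proof}
Inverting the monomials of $S$ gives a quantum torus $T=\bigoplus_{\lambda\in\Lambda}\kk x^\lambda$. Its central subalgebra $T_0=\bigoplus_{\lambda\in\ell\Lambda}\kk x^\lambda$ is a Laurent polynomial ring, so $S\cong\kk[\ell\Gamma]$ is Gorenstein.

Decompose $R$ according to the cosets of $\ell\Lambda$. The summand for $\lambda+\ell\Lambda$ is isomorphic to the $S$-submodule of $T_0$ spanned by the $x^\mu$ with $\mu\in\ell\Lambda$ and $\mu+\lambda\in\Gamma$. This does not depend on the twisting, so $R\cong\kk[\Gamma]$ as a $\kk[\ell\Gamma]$-module. Hence $R$ is a finite maximal Cohen--Macaulay module, and $\Ext^i_S(R,S)=0$ for $i>0$.

Let $\pi:T\to T_0$ be the monomial projection. Each $T_0$-linear map $T\to T_0$ has the form $r\mapsto\pi(ry)$ for a unique $y\in T$. This identifies $R^*$ with the left $R$-module $\{y\mid\pi(Ry)\subseteq S\}$. That module is spanned by the $x^\lambda$ for which $(\lambda+\Gamma)\cap\ell\Lambda\subseteq\Gamma$.

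If $u_j(\lambda)>-\ell$ for all $j$ then this inclusion holds, because $u_j$ takes values in $\ell\Z$ on $\ell\Lambda$. Suppose instead that $u_j(\lambda)\leq-\ell$ for some $j$, and choose $\mu\in\ell\Lambda$ with $u_j(\mu)=-\ell$. After adding a large element of $\ell\Lambda$ from the relative interior of the $j$th facet, we have $\mu\in\lambda+\Gamma$, so the inclusion fails. Therefore $R^*$ is identified with $Rx^{(1-\ell)w}\cong R$. The theorem now follows from Theorem~\ref{thm:criterion} and Proposition~\ref{prop:dual}(ii).
\end{proof}

In this situation $R$ is rarely projective, as the following test shows.

\begin{lem}\label{lem:hilbert}
Let $\ell>1$, and let $B\subseteq A$ be connected graded algebras with Hilbert series $H(t^\ell)$ and $H(t)$ respectively. Suppose that $H(t)=h(t)/(1-t)^\delta$ with $h\in\Z[t]$ and $h(1)\neq0$. If $A$ is finite projective over $B$ then $h=1$.
\end{lem}
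\begin{proof}
The module $A$ is graded free, so $h(t^\ell)$ divides $h(t)(1+t+\dots+t^{\ell-1})^\delta$. It has no zero at an $\ell$th root of unity, so it divides $h(t)$. Hence $h$ is constant, and $h(0)=1$.
\end{proof}

From now on $\ell>1$ is odd and $q\in\kk$ is a primitive $\ell$th root of unity. As a small illustration, filter $\cR=\cO_q[\operatorname{SL}_2]$ by degree in its four generators, and let $\cS\cong\cO[\operatorname{SL}_2]$ be generated by their $\ell$th powers. Then $R$ is quantum toric on the cone over a unit square, and Theorem~\ref{thm:toric} recovers the known Frobenius property of $\cS\subseteq\cR$. Here $h=1+t$, so the domain $R$ is not projective over $S$.

\subsection{Quantum Grassmannians}
Let $1\leq n<m$. The quantum Grassmannian $\cO_q=\cO_q[\Gr(n,m)]$ is generated by the maximal quantum minors $[I]$ of an $n\times m$ quantum matrix $(X_{ij})$. Its \emph{$\ell$-centre} $Z_0$ is generated by the powers $[I]^\ell$. We use three known results.
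\begin{enumerate}
\item[(a)] The $X_{ij}^\ell$ are central and algebraically independent, and $[I]^\ell$ is the ordinary minor of the matrix $(X_{ij}^\ell)$ \cite[Section~7.2]{PW91}.
\item[(b)] With the minors in degree one, $\cO_q$ has the same Hilbert series $H(t)$ as the classical Pl\"ucker algebra \cite{KLR04}.
\item[(c)] For a diagonal term order, the initial algebra of the classical Pl\"ucker algebra is $\kk[\Gamma]$, where $\Gamma$ is generated by the exponents of the diagonal terms of the minors \cite[Chapter~14]{MS05}. This is the Hibi ring of a product of two chains, so $\Gamma$ is normal and Gorenstein \cite{Hi87}.
\end{enumerate}

\begin{thm}\label{thm:grass}
The extension $Z_0\subseteq\cO_q$ is self-dual, and $\Ext^i_{Z_0}(\cO_q,Z_0)=0$ for all $i>0$. It is Frobenius if and only if $n\in\{1,m-1\}$. In every other case $\cO_q$ is not projective over $Z_0$.
\end{thm}
\begin{proof}
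Filter the quantum matrix algebra by exponents of ordered monomials. Here $G=\Z^{nm}$ is ordered by total degree and then lexicographically, with $X_{11}>X_{12}>\dots>X_{nm}$. The associated graded algebra is a quantum affine space, and the symbol of $[I]$ is its diagonal term. Hence $\gr\cO_q$ contains a quantum toric algebra on $\Gamma$, and equals it by (b) and (c). By (a) and (c), $\gr Z_0$ is spanned by the monomials with exponents in $\ell\Gamma$. Theorem~\ref{thm:toric} gives the first assertion.

If $n\in\{1,m-1\}$ then $\Gamma$ is free, so $\gr\cO_q$ is free over $\gr Z_0$, and the extension is Frobenius by Lemma~\ref{lem:proj}. Otherwise $h(1)$ is the degree of the Pl\"ucker embedding, which exceeds one. Since $Z_0$ has Hilbert series $H(t^\ell)$, Lemma~\ref{lem:hilbert} rules out projectivity.
\end{proof}

\begin{rem}
Toric degenerations of $\cO_q$ are due to Rigal and Zadunaisky \cite{RZ12}, and the self-duality reflects the AS-Gorenstein property proved by Lenagan and Rigal \cite{LR06}. The negative conclusion for $\Gr(2,4)$ is stated in \cite[Theorem~5.9]{LT17}. Theorem~\ref{thm:grass} confirms it for odd $\ell$, but for a different reason: the duality holds, and it is the freeness asserted in \cite[Lemma~5.8]{LT17} which fails.
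\end{rem}

\end{document}
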